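\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\bG}{\mathbf G}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cl}{\operatorname{Cliff}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Values of Clifford indices]{On the possible values of the higher rank Clifford indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

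\begin{abstract}
A smooth complex projective curve has a Clifford index $\Cl_n$ in each rank $n$. Lange and Newstead obtained inequalities between the first three of these indices. We prove an inequality in every rank and show that, asymptotically, it is the only restriction on how fast the indices can fall. More generally we construct, for every $N$, curves whose first $N$ Clifford indices take exactly prescribed values. It follows that the ranks in which Mercat's conjecture fails can form any cofinite semigroup not containing $1$, and that $\Cl_m\le\Cl_n$ holds on all curves only when $n$ divides $m$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

To a smooth projective curve $C$ of genus $g\ge4$, Lange and Newstead \cite{cliff} attached a sequence of Clifford indices $\Cl_n(C)$, defined by means of semistable bundles of rank $n$. The first term is the classical index $\Cl(C)$, and Mercat's conjecture \cite{m} predicted that the sequence is constant. This is true for smooth plane curves \cite{fl}, and $\Cl_2(C)=\Cl(C)$ on the general curve \cite{bf}, but there are counter-examples in every rank $n\ge2$ \cite{fo,fo2,lmn,s}. One would therefore like to know which sequences do occur, and in which ranks the conjecture can hold on a given curve (compare \cite[Question 3.5]{n}).

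In rank $2$ one has $\Cl_2(C)\ge\min\{\Cl(C),\frac12\Cl(C)+2\}$ \cite{cliff}, and this bound is attained \cite{fo,cl1}. In rank $3$, Lange and Newstead \cite[Section 4]{ln} proved for $g\ge7$ and $\Cl(C)\ge2$ that
\begin{equation}\label{eq:ln}
\Cl_3(C)\ge\min\left\{\frac{d_9}3-2,\ \frac{2\Cl_2(C)+2}3\right\},
\end{equation}
where $d_9$ is the least degree of a line bundle with $10$ independent sections. They also found curves with $\Cl_3(C)>\Cl_2(C)$ \cite[Theorem 3.9]{ln}. For curves generating the Picard group of a K3 surface, Feyzbakhsh and Li \cite{fl} computed $\Cl_n(C)$ whenever $n^2\le g$. In this paper we consider the first $N$ indices together, for arbitrary $N$. We write
$$
\kappa_n(C):=\min\{\Cl_1(C),\dots,\Cl_n(C)\}.
$$

After some preliminaries in Section \ref{prelim}, we prove in Section \ref{lower} a bound which for $n=3$ is \eqref{eq:ln} without the term involving $d_9$.

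\medskip
\noindent{\bf Theorem \ref{thm:lower}.} {\em If $\Cl(C)\ge2$, then for every $n\ge2$,
$$
n\Cl_n(C)\ge(n-1)\kappa_{n-1}(C)+2.
$$}

Our main result is the following existence theorem, proved in Section \ref{prescribed}.

\medskip
\noindent{\bf Theorem \ref{thm:main}.} {\em Given $N\ge2$ and $\epsilon>0$, there is a constant $c_0$ with the following property. Suppose that the numbers $c_n\in\frac1n\ZZ$, $1\le n\le N$, satisfy $c_1\ge c_0$ and
\begin{enumerate}
\item[(a)] $c_{m+n}\le\max\{c_m,c_n\}$ whenever $m+n\le N$,
\item[(b)] $\max\{m,n+1\}\,c_m\ge(1+\epsilon)\,n\,c_n$ whenever $m\ne n$.
\end{enumerate}
Then there is a curve $C$ with $\Cl_n(C)=c_n$ for all $n\le N$.}

\medskip
Together these theorems determine all the ways in which the Clifford indices can fall.

\medskip
\noindent{\bf Theorem \ref{thm:box}.} {\em As $C$ runs through the curves with $\Cl(C)\ge2$, the closure of the set of points
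$$
\left(\frac{\kappa_2(C)}{\kappa_1(C)},\ \frac{\kappa_3(C)}{\kappa_2(C)},\ \dots,\ \frac{\kappa_N(C)}{\kappa_{N-1}(C)}\right)
$$
is $[\frac12,1]\times[\frac23,1]\times\dots\times[\frac{N-1}N,1]$.}

\medskip
The indices can also rise, and they can do so in many ways.

\medskip
\noindent{\bf Theorem \ref{thm:semigroup}.} {\em Let $\Sigma$ be a set of integers $\ge2$ which is closed under addition and contains all sufficiently large integers. Then there is a curve $C$ such that, for every $n\ge1$,
$$
\Cl_n(C)<\Cl(C)\quad\Longleftrightarrow\quad n\in\Sigma.
$$}

\noindent So Mercat's conjecture can fail for the first time in any given rank $n\ge2$. Moreover $\Cl_m(C)>\Cl_n(C)$ is possible whenever $n$ does not divide $m$ (Corollary \ref{cor:div}).

The curves of Theorem \ref{thm:main} lie in a product $X$ of Grassmannians, and $\Cl_n$ is computed by the tautological bundle of the $n$-th factor. The work consists in excluding all other bundles. In Section \ref{grass} we use geometric invariant theory to show that a sheaf on $X$ with small slope and twice as many sections as its rank is a sum of tautological bundles. The inequality behind this is an algebraic counterpart of the eigenvalue estimate of Biliotti and Ghigi \cite{bg}; we need it for torsion-free sheaves, and we need the case of equality. In Section \ref{large} we show that generated bundles of small degree on our curves extend to $X$. This rests on the known method of extending pencils from an ample divisor \cite{se,laz,p}. Section \ref{further} contains comments and open problems.

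Two limitations should be stated. For the numbers $\kappa_n$ our description is asymptotically complete, but for sequences $\Cl_n$ which are not monotone we have only sufficient conditions. Also, the curves we construct are special, and we do not determine the Clifford indices of the general curve.

All varieties are defined over $\CC$, and curves are smooth, irreducible and projective. The degree and slope of a bundle $E$ on a curve are written $d_E$ and $\mu(E)$. By the \emph{slopes} of $E$ we mean the slopes of its Harder--Narasimhan factors.

\section{Definitions and preliminaries}\label{prelim}

For a vector bundle $E$ of rank $n$ on $C$, put
$$
\Gamma(E):=d_E-2(h^0(E)-n),\qquad\gamma(E):=\frac{\Gamma(E)}n .
$$
The bundle $E$ \emph{contributes to} $\Cl_n(C)$ if it is semistable with $h^0(E)\ge2n$ and $\mu(E)\le g-1$. The index $\Cl_n(C)$ is the least value of $\gamma$ on such bundles, and those which attain it are said to \emph{compute} $\Cl_n(C)$. Thus $\Cl_n(C)\in\frac1n\ZZ$. Recall that $\Cl(C)\le\frac{g-1}2$.

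Riemann--Roch gives $\Gamma(K_C\otimes E^*)=\Gamma(E)$. For an exact sequence of bundles $0\ra E'\ra E\ra E''\ra0$ we have
\begin{equation}\label{eq:super}
\Gamma(E)\ge\Gamma(E')+\Gamma(E'').
\end{equation}

\begin{lem}\label{lem:known}
\begin{enumerate}
\item[(i)] If $n$ divides $m$, then $\Cl_m(C)\le\Cl_n(C)$.
\item[(ii)] If $\Cl(C)\ge2$, then $\Cl_n(C)\ge2$ for all $n$.
\item[(iii)] If $\Cl(C)\ge3$, then $\Cl_2(C)\ge\min\{\Cl(C),\frac12\Cl(C)+2\}$.
\item[(iv)] If $E$ is semistable and $0\le\mu(E)\le2g-2$, then $\gamma(E)\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
These are \cite[Lemma 2.2, Propositions 3.5 and 3.8]{cliff} and \cite[Theorem 2.1]{bgn}.
\end{proof}

Let $X$ be a smooth projective variety. A \emph{generated system} on $X$ is a pair $(\cE,V)$, where $\cE\ne0$ is a torsion-free sheaf and $V\subset H^0(\cE)$ is a subspace which generates $\cE$. For $U\subset V$, we denote by $\cE_U$ the subsheaf generated by $U$. Write $r=\rk\cE$ and $k=\dim V$. The natural map
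$$
p:\textstyle\bigwedge^rV\ra H^0(\det\cE)
$$
is the \emph{Gieseker point} of the system. Expressing the elements of $V$ by Cramer's rule in terms of $r$ generically independent ones, we see that
\begin{equation}\label{eq:cramer}
k\le r\,h^0(\det\cE).
\end{equation}
We call $(\cE,V)$ \emph{section-stable} if
$$
\frac{\dim U}{\rk\cE_U}<\frac kr\qquad\text{for all }0\ne U\subsetneq V.
$$
The following criterion goes back to Gieseker \cite{g}.

\begin{lem}\label{lem:git}
If $(\cE,V)$ is section-stable, then $p$ is a stable vector of $\Hom(\bigwedge^rV,H^0(\det\cE))$ for the action of $\SL(V)$.
\end{lem}

\begin{proof}
Let a non-trivial one-parameter subgroup of $\SL(V)$ have eigenbasis $v_1,\dots,v_k$ and weights $a_1\le\dots\le a_k$. Let $r_j$ be the rank of the subsheaf generated by $v_1,\dots,v_j$, with $r_0=0$. Then $p$ is non-zero on the exterior product of those $v_j$ for which $r_j>r_{j-1}$. This product has weight
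$$
a_kr-\sum_{j<k}(a_{j+1}-a_j)r_j<a_kr-\sum_{j<k}(a_{j+1}-a_j)\frac{jr}k=\frac rk\sum_ja_j=0 .
$$
Now apply the Hilbert--Mumford criterion.
\end{proof}

\section{A lower bound in every rank}\label{lower}

In this section we suppose that $\Cl(C)\ge2$, so that $g\ge5$. We fix $n\ge2$ and write $\kappa=\kappa_{n-1}(C)$. By Lemma \ref{lem:known}(ii),
$$
2\le\kappa\le\frac{g-1}2\le g-3.
$$

\begin{lem}\label{lem:small}
Let $G$ be a bundle of rank $r$, where $1\le r<n$.
\begin{enumerate}
\item[(i)] If all slopes of $G$ are less than $\kappa+2$, then $h^0(G)<2r$, and so $\Gamma(G)\ge d_G-2r+2$.
\item[(ii)] If all slopes of $G$ lie in $[\kappa+2,\,2g-4-\kappa]$, then $\Gamma(G)\ge r\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Using the Harder--Narasimhan filtration, we may assume that $G$ is semistable. In (i), if $h^0(G)\ge2r$, then $G$ contributes to $\Cl_r(C)$ and $\gamma(G)\le\mu(G)-2<\kappa$, which is impossible. In (ii), Serre duality allows us to assume that $\mu(G)\le g-1$. Then either $G$ contributes to $\Cl_r(C)$, or $h^0(G)<2r$ and $\gamma(G)>\mu(G)-2\ge\kappa$.
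\end{proof}

\begin{lem}\label{lem:line}
A bundle $E$ which contributes to $\Cl_n(C)$ has a line subbundle $A$ with $d_A\ge2$ and $\Gamma(A)\ge2$.
\end{lem}

\begin{proof}
Fix $x\in C$. Then $h^0(E(-x))\ge n$. If no non-zero section of $E(-x)$ had a zero, then $E(-x)$ would be trivial and $h^0(E)$ would be $n$. So some non-zero section of $E$ spans a line subbundle $A$ with $d_A\ge2$. By semistability, $d_A\le g-1$. If $h^0(A)=1$, then $\Gamma(A)=d_A$; otherwise $\Gamma(A)\ge\Cl(C)$.
\end{proof}

\begin{theorem}\label{thm:lower}
If $\Cl(C)\ge2$, then for every $n\ge2$,
$$
n\Cl_n(C)\ge(n-1)\kappa_{n-1}(C)+2.
$$
\end{theorem}

\begin{proof}
Since $\kappa\ge2$, we may assume that $\Cl_n(C)<\kappa$. Then $\Cl(C)\ge3$ by Lemma \ref{lem:known}(ii), so $g\ge7$ and $\kappa\le g-4$. For $n=2$ the result follows from Lemma \ref{lem:known}(iii), so let $n\ge3$. Let $E$ compute $\Cl_n(C)$ and let $A$ be as in Lemma \ref{lem:line}.

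We claim that all slopes of $E/A$ are at least $\kappa+2$. Otherwise the last Harder--Narasimhan factor $G$ of $E/A$ satisfies $\mu(E)\le\mu(G)<\kappa+2$. Then Lemma \ref{lem:small}(i) applies both to $G$ and to the kernel of $E\ra G$. This gives $h^0(E)<2n$, a contradiction.

Let $F/A$ be the term of the Harder--Narasimhan filtration of $E/A$ which collects the slopes greater than $2g-4-\kappa$, and let $r\ge0$ be its rank. By Lemma \ref{lem:small}(ii), $\Gamma(E/F)\ge(n-1-r)\kappa$. By \eqref{eq:super} it is therefore enough to prove that
\begin{equation}\label{eq:F}
\Gamma(F)\ge r\kappa+2.
\end{equation}
For $r=0$ this is Lemma \ref{lem:line}.

Suppose that $1\le r\le n-2$. Then $\rk F=r+1<n$, all slopes of $F$ are at most $g-1$, and $d_F>r(2g-4-\kappa)$. Let $F'\subset F$ collect the slopes $\ge\kappa+2$, and let $u=\rk F'$. If $F'=F$, then $\Gamma(F)\ge(r+1)\kappa$ and \eqref{eq:F} holds. Otherwise $u\le r$. Applying Lemma \ref{lem:small} to $F'$ and $F/F'$, we get
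\begin{align*}
\Gamma(F)&\ge u\kappa+d_F-u(g-1)-2(r+1-u)+2\\
&=d_F-2r-u(g-3-\kappa)\ \ge\ d_F-r(g-1-\kappa)\ >\ r(g-3).
\end{align*}
As $\Gamma(F)$ is an integer and $g-3\ge\kappa+1$, this gives \eqref{eq:F}.

Finally suppose that $r=n-1$, that is $F=E$. The bundle $K_C\otimes(E/A)^*$ has all its slopes less than $\kappa+2$, and its degree is
$$
(n-1)(2g-2)-d_E+d_A\ge(n-2)(g-1)+2 .
$$
By Lemma \ref{lem:small}(i) and since $n\ge3$,
$$
\Gamma(E/A)\ge(n-2)(g-3)+2\ge(n-1)\frac{g-1}2\ge(n-1)\kappa .
$$
Adding $\Gamma(A)\ge2$, we obtain \eqref{eq:F}.
\end{proof}

\section{Products of Grassmannians}\label{grass}

Fix $N\ge2$. For $1\le i\le N$, let $W_i$ be a vector space of dimension $2i$ and let $\Gr_i$ be the Grassmannian of its quotients of dimension $i$. On
$$
X:=\Gr_1\times\dots\times\Gr_N
$$
we have the universal sequences
$$
0\ra R_i^*\ra W_i\otimes\cO_X\ra Q_i\ra0 .
$$
We call $Q_i$ and $R_i$ the \emph{tautological bundles}. They have rank $i$, with $H^0(Q_i)=W_i$ and $H^0(R_i)=W_i^*$, and they have the same determinant $h_i$. By Bott's theorem and the K\"unneth formula,
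\begin{equation}\label{eq:ext}
H^1(X,T^*\otimes T')=0\quad\text{for all tautological bundles }T,T'.
\end{equation}
The classes $h_i$ form a basis of the Picard group, and $L=\sum x_ih_i$ is effective if and only if all $x_i\ge0$. We put
$$
w(L):=\sum i\,x_i,\qquad w(\cE):=w(\det\cE).
$$
Thus $w(T)=\rk T$ for every tautological bundle $T$.

The group $\bG:=\prod\SL(W_i)$ acts transitively on $X$, and it acts on each $H^0(L)$. Let $o\in X$ be a point, given by quotients $W_i/U_i$. Let $\chi:\CC^*\ra\bG$ act with weight $1$ on each $U_i$ and with weight $-1$ on a complement. Then $\chi$ fixes $o$. It acts with weight $-w(L)$ on the fibre $L_o$, and with weight $2$ on the cotangent space $\bigoplus U_i\otimes(W_i/U_i)^*$. Filtering $H^0(L)$ by the order of vanishing at $o$, we obtain the following fact.
\begin{equation}\label{eq:weights}
\parbox{0.8\textwidth}{A section of $L$ which vanishes to order at least $j$ at $o$ is a sum of eigenvectors of $\chi$ with weights at least $2j-w(L)$.}
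\end{equation}

\begin{prop}\label{prop:stable}
Let $(\cE,V)$ be a section-stable generated system on $X$ with $\rk\cE=r$ and $\dim V=k$. Then
$$
w(\cE)\ge\frac{2r(k-r)}k .
$$
If $k=2r$ and $w(\cE)=r$, then $\cE$ is a tautological bundle.
\end{prop}

\begin{proof}
Put $L=\det\cE$ and $\omega=2r(k-r)-kw(L)$, and suppose that $\omega\ge0$. The group $\bG\times\SL(V)$ acts on $M:=\Hom(\bigwedge^rV,H^0(L))$. By Lemma \ref{lem:git}, the Gieseker point $p\in M$ is stable for $\SL(V)$.

Choose $o$ so that $\cE$ is locally free at $o$. Let $V_1\subset V$ be the space of sections vanishing at $o$ and let $V_0$ be a complement. Let $a:\CC^*\ra\SL(V)$ have weight $-2(k-r)$ on $V_0$ and weight $2r$ on $V_1$. On $\bigwedge^{r-j}V_0\otimes\bigwedge^jV_1$ it has weight $2kj-2r(k-r)$, and $p$ maps this space to sections vanishing to order at least $j$ at $o$. So \eqref{eq:weights} gives
\begin{equation}\label{eq:limit}
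(\chi(z^k),a(z))\cdot p=O(z^\omega)\qquad\text{as }z\ra0 .
\end{equation}

Let $I_m$ be the space of $\SL(V)$-invariant homogeneous polynomials of degree $m\ge1$ on $M$, and let $\pi_m:M\ra I_m^*$ be the evaluation map. This map is $\bG$-equivariant. By \eqref{eq:limit}, $\pi_m(p)$ lies in the sum of the eigenspaces of $\chi$ with weights at least $m\omega/k$. The same holds for $\xi\cdot\pi_m(p)$ whenever the translate of $\cE$ by $\xi\in\bG$ is locally free at $o$. Such $\xi$ are dense, so it holds for all $\xi\in\bG$.

Hence all weights of $\chi$ on the $\bG$-module generated by $\pi_m(p)$ are at least $m\omega/k\ge0$. Their sum is $0$, because $\bG$ has no non-trivial characters, so they all vanish. Since $p$ is stable, $\pi_m(p)\ne0$ for some $m$. It follows that $\omega=0$, which proves the inequality. Moreover the normal subgroup generated by the image of $\chi$ is the whole of $\bG$, so every $\pi_m(p)$ is fixed by $\bG$.

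Now suppose that $k=2r$ and $w(L)=r$, so that $\omega=0$. Let $p_0$ be the limit of the left hand side of \eqref{eq:limit}. We have shown that every $\SL(V)$-invariant polynomial takes the same value at $p_0$ and at each $\xi\cdot p$ as it does at $p$. As $p$ is stable, all these points lie in the orbit $\SL(V)\cdot p$. So the stabiliser of $p$ in $\bG\times\SL(V)$ maps onto $\bG$, with finite kernel. Since $\bG$ is simply connected, the identity component of this stabiliser is the graph of a representation $\rho:\bG\ra\SL(V)$. The point $p_0$ is fixed by $(\chi(z^k),a(z))$, so the one-parameter subgroup $\rho(\chi(z^k))$ is conjugate to $a(z)$. Thus $\chi$ acts on $V$ with weights $1$ and $-1$, each of multiplicity $r$.

Consider an irreducible $\bG$-module with highest weight $\sum m_{ij}\varpi_{ij}$, where $\varpi_{ij}$ is the highest weight of $\bigwedge^jW_i$ and $0<j<2i$. The largest weight of $\chi$ on it is $\sum m_{ij}\min\{j,2i-j\}$, and this equals $1$ only for the modules $W_i$ and $W_i^*$. Hence $V$ is a direct sum of modules $W_i$ and $W_i^*$.

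The rational map from $X$ to the Grassmannian of $V$ defined by $p$ is $\bG$-equivariant. It is therefore a morphism, and $\cE$ is the homogeneous quotient bundle of $V\otimes\cO_X$ with fibre $V/V_1$ at $o$. Now $\chi$ acts on $\det(V/V_1)\simeq L_o$ with weight $-r$, so $V_1$ is the eigenspace of weight $1$. It follows that $\cE$ is the direct sum of the bundles $Q_i$ and $R_i$ corresponding to the summands of $V$. By section-stability there is only one summand.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $(\cE,V)$ be a generated system on $X$ such that
$$
w(\cE_U)\le\rk\cE_U\qquad\text{for all }0\ne U\subset V.
$$
Then $\dim V\le2\rk\cE$. If equality holds, then $\cE$ is a direct sum of tautological bundles.
\end{theorem}

\begin{proof}
Among the subspaces $U\ne0$ for which $\dim U/\rk\cE_U$ is greatest, choose one of least dimension. Write $T=\cE_U$, $r=\rk T$ and $k=\dim U$. Then $(T,U)$ is section-stable, so by Proposition \ref{prop:stable},
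$$
r\ge w(T)\ge\frac{2r(k-r)}k .
$$
Hence $k\le2r$, which proves the inequality.

Suppose that $\dim V=2\rk\cE$. Then $k=2r$ and $w(T)=r$, so $T$ is tautological. We use induction on $\rk\cE$. Let $\overline T$ be the saturation of $T$ in $\cE$ and put $\cE'=\cE/\overline T$. By the choice of $U$ we have $V\cap H^0(\overline T)=U$. If $\cE'=0$, then $V=U$ and we are done. Otherwise $(\cE',V/U)$ is a generated system with $\dim V/U=2\rk\cE'$. For $U\subsetneq U'\subset V$, the kernel of $\cE_{U'}\ra\cE'_{U'/U}$ contains $T$ and has the same rank as $T$. So
$$
w(\cE'_{U'/U})\le w(\cE_{U'})-w(T)\le\rk\cE'_{U'/U}.
$$
By induction, $\cE'$ is a direct sum of tautological bundles. Hence $w(\overline T)=w(\cE)-\rk\cE'\le w(T)$, and so $\overline T/T$ is supported in codimension at least $2$. Since $T$ is locally free and $\overline T$ is torsion-free, $\overline T=T$. Finally $\cE\simeq T\oplus\cE'$ by \eqref{eq:ext}.
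\end{proof}

\section{Curves of large degree}\label{large}

The first lemma is a version of the extension theorems of Serrano \cite{se} and Paoletti \cite{p}; see also \cite{laz}. We include the standard proof by Bogomolov instability, since our pencils may have base points.

\begin{lem}\label{lem:pencil}
Let $Z$ be a smooth projective variety of dimension $j\ge2$ with an ample class $H$, and let $Y\subset Z$ be a smooth ample divisor. If $j>2$, suppose that $Y$ is a multiple of $H$. Write $P\cdot P'$ for $P\cdot P'\cdot H^{j-2}$. Let $f$ be a non-constant rational function on $Y$ whose polar divisor has $H$-degree $\delta<\frac14Y^2$. Then $f$ is the restriction of a rational function on $Z$ whose polar divisor $P$ satisfies
$$
P\cdot Y\le\delta+\frac{4\delta^2}{Y^2}.
$$
\end{lem}

\begin{proof}
Let $F$ be the kernel of the map $(1,f):\cO_Z^2\ra\cO_Y((f)_\infty)$, which is surjective in codimension $1$ on $Y$. Then $F$ is torsion-free of rank $2$, with $c_1(F)=-Y$ and $c_2(F)\cdot H^{j-2}=\delta$. A $\mu$-semistable torsion-free sheaf of rank $2$ satisfies Bogomolov's inequality $(4c_2-c_1^2)\cdot Y^{j-2}\ge0$ \cite[Theorem 7.3.1]{hl}, so $F$ is not $\mu$-semistable with respect to $Y$. It therefore has a saturated subsheaf of rank $1$ with determinant $\cO_Z(-D)$, where
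$$
2D\cdot Y<Y^2\qquad\text{and}\qquad\delta\ge D\cdot(Y-D).
$$
The resulting map $\cO_Z(-D)\ra\cO_Z^2$ is given by two sections $s_0,s_1$ of $\cO_Z(D)$ with $s_0+fs_1=0$ on $Y$. They do not both vanish on $Y$, since $D\cdot Y<Y^2$. So $f$ is the restriction of $-s_0/s_1$, and $P\cdot Y\le D\cdot Y$. By the Hodge index theorem,
$$
D\cdot Y\le\delta+D^2\le\delta+\frac{(D\cdot Y)^2}{Y^2}.
$$
The last term is at most $\frac12D\cdot Y$, so $D\cdot Y\le2\delta$. Substituting this gives the result.
\end{proof}

For the rest of this section, $X$ is any smooth projective variety of dimension $s\ge3$. We fix a very ample class $H$ and a number $\eta$ with $0<\eta<1$. We say that a curve $C\subset X$ has \emph{level} $e$ if we are given a chain of smooth subvarieties
\begin{equation}\label{eq:chain}
C\subset S=Y_2\subset Y_3\subset\dots\subset Y_s=X
\end{equation}
and a real number $t\ge e$ such that
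\begin{itemize}
\item $Y_{j-1}\in|e_jH|$ on $Y_j$ with $e_j\ge e$, for $3\le j\le s$;
\item the classes $C-tH$ and $(1+\eta)tH-C$ are nef on $S$.
\end{itemize}
We then put $\sigma:=t\,(H^2\cdot S)$.

For a divisor $P$ on $Y_j$, let $\|P\|:=(P\cdot H^{j-1})/H^j$, where the products are taken on $Y_j$. This number does not change when the class of $P$ is restricted from $Y_j$ to $Y_{j-1}$. For an effective divisor $P$ on $S$ we have
\begin{equation}\label{eq:compare}
\sigma\|P\|\le P\cdot C\le(1+\eta)\sigma\|P\| .
\end{equation}
For a rational function $f$ on $Y_j$, put $\|f\|:=\|(f)_\infty\|$. For a rational function $f$ on $C$, put $\|f\|:=\deg(f)_\infty/\sigma$.

\begin{lem}\label{lem:functions}
Given $K>0$, the following statements hold for all sufficiently large $e$ and all curves $C$ of level $e$.
\begin{enumerate}
\item[(i)] No effective divisor $P$ on $X$ with $\|P\|<e$ contains $C$.
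\item[(ii)] Every rational function $f$ on $C$ with $\|f\|\le K$ is the restriction of a rational function $\phi$ on $X$ with $\|\phi\|\le(1+\eta)\|f\|$.
\item[(iii)] Every rational function $\phi$ on $X$ with $\|\phi\|\le K$ satisfies $\|\phi\|\le(1+\eta)\|\phi|_C\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) On $Y_j$ we have $\|Y_{j-1}\|=e_j\ge e$, and on $S$ we have $\|C\|\ge t\ge e$. So we can restrict $P$ successively to each member of \eqref{eq:chain}.

(ii) We may assume that $f$ is not constant. We extend it up the chain \eqref{eq:chain} by Lemma \ref{lem:pencil}. At the first step $\delta=\sigma\|f\|$ and $C^2\ge t\sigma$, and we use \eqref{eq:compare}. At the step from $Y_{j-1}$ to $Y_j$, a function $f'$ has $\delta/Y_{j-1}^2=\|f'\|/e_j$. So at every step a function $f'$ with $4\|f'\|<e$ extends to a function $f''$ with
$$
\|f''\|\le\|f'\|\left(1+\frac{4\|f'\|}e\right).
$$
If $(1+8K/e)^s\le1+\eta$, then all these numbers stay below $2K$, and we reach a function $\phi$ on $X$ with $\|\phi\|\le(1+\eta)\|f\|$. By (i), $\phi$ is regular at the generic point of $C$, and its restriction is $f$.

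(iii) By (i) and \eqref{eq:compare}, $\phi|_C$ is defined and $\|\phi|_C\|\le2K$. Apply (ii), with $2K$ in place of $K$, to obtain an extension $\phi'$ of $\phi|_C$. Then $\phi-\phi'$ vanishes on $C$ and $\|\phi-\phi'\|\le5K$. If $\phi\ne\phi'$, the divisor of zeros of $\phi-\phi'$ contradicts (i).
\end{proof}

\begin{prop}\label{prop:extend}
Given $K>0$ and $k_0$, the following holds for all sufficiently large $e$ and all curves $C$ of level $e$. Let $(E,V)$ be a generated system on $C$ with $d_E\le K\sigma$ and $\dim V\le k_0$. Then there is a generated system $(\cE,V)$ on $X$ such that $E$ is the quotient of $\cE|_C$ by its torsion and, for all $0\ne U\subset V$,
$$
\rk\cE_U=\rk E_U,\qquad\sigma\|\det\cE_U\|\le(1+\eta)\,d_{E_U}.
$$
\end{prop}

\begin{proof}
Let $r=\rk E$. Choose a basis $v_1,\dots,v_k$ of $V$ whose first $r$ members are generically independent, and write $v_b=\sum_{a\le r}f_{ab}v_a$. Each $f_{ab}$ is a quotient of two sections of $\det E$, so $\|f_{ab}\|\le K$. Extend it to a function $\phi_{ab}$ on $X$ by Lemma \ref{lem:functions}(ii). Let $P$ be the sum of the polar divisors of the $\phi_{ab}$, so that $\|P\|\le K':=2k_0^2K$. We take $e>K'$ so large that Lemma \ref{lem:functions} holds for $K'$ too.

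Define $\cE$ to be the image of
$$
\Phi=(\phi_{ab}):V\otimes\cO_X\ra\cO_X(P)^r .
$$
Outside $P$, and in particular at the generic point of $C$, we have $\cE=\cO_X^r$. So $\cE|_C$ modulo torsion is $E$, and $V$ injects into $H^0(\cE)$. All minors of $\Phi$, and hence all minors of its restriction to $U$, lie in $H^0(\cO_X(P))$. By Lemma \ref{lem:functions}(i), such a minor vanishes on $C$ only if it is zero. This gives the equality of ranks.

Let $u=\rk\cE_U$. Choose $u$ rows on which $\Phi|_U$ has rank $u$, and let $\Lambda$ be the span of the $u\times u$ minors of $\Phi|_U$ in these rows. Then $\det\cE_U$ is isomorphic to the invertible subsheaf of $\cO_X(P)$ which $\Lambda$ generates in codimension $1$. So, for general $\alpha,\alpha'\in\Lambda$,
$$
\|\det\cE_U\|=\|\alpha/\alpha'\|\le K'.
$$
The restriction of $\alpha/\alpha'$ to $C$ is a quotient of two sections of $\det E_U$. The required inequality now follows from Lemma \ref{lem:functions}(iii).
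\end{proof}

\section{Curves with prescribed Clifford indices}\label{prescribed}

\begin{theorem}\label{thm:main}
Given $N\ge2$ and $\epsilon>0$, there is a constant $c_0$ with the following property. Suppose that the numbers $c_n\in\frac1n\ZZ$, $1\le n\le N$, satisfy $c_1\ge c_0$ and
\begin{enumerate}
\item[(a)] $c_{m+n}\le\max\{c_m,c_n\}$ whenever $m+n\le N$,
\item[(b)] $\max\{m,n+1\}\,c_m\ge(1+\epsilon)\,n\,c_n$ whenever $m\ne n$.
\end{enumerate}
Then there is a curve $C$ with $\Cl_n(C)=c_n$ for all $n\le N$.
\end{theorem}

We may assume that $\epsilon\le\frac1N$. Consider a sequence of vectors $(c_1,\dots,c_N)$ as in the theorem, with $c_1\ra\infty$. It is enough to show that some member of every such sequence is realised by a curve. We omit the index of the sequence and discard finitely many members whenever necessary.

Put $\mu_i:=c_i+2$. By (a) and (b) we have $c_1/i\le c_i\le c_1$. Passing to a subsequence, we may suppose that $\mu_i/\mu_1$ tends to a limit $b_i>0$. Fix $\eta>0$ with $(1+\eta)^3<1+\epsilon$. Then
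\begin{equation}\label{eq:margin}
\max\{i,n+1\}\,\mu_i>(1+\eta)^3n\,\mu_n\qquad\text{for all }i,n\le N .
\end{equation}

Let $X$ be the variety of Section \ref{grass}, of dimension $s=\sum i^2\ge5$.

\begin{lem}\label{lem:curves}
There exist a very ample class $H$ on $X$ and a number $\beta>0$ with the following property. For every $e$, and for all but finitely many members of the sequence, there is a curve $C\subset X$ of level $e$ such that
$$
\sigma=\mu_1/\beta,\qquad h_i\cdot C=i\mu_i\ \ (1\le i\le N),\qquad\mu_1\le g-1 .
$$
\end{lem}

\begin{proof}
For a real ample class $H=\sum a_ih_i$ we have $H^{s-1}\cdot h_i=i^2H^s/(sa_i)$. So, for $H_0=\sum(i/b_i)h_i$, the numbers $H_0^{s-1}\cdot h_i$ are proportional to the numbers $ib_i$. By the Hodge index theorem, the equations
$$
A\cdot H^{s-2}\cdot h_i=H_0^{s-1}\cdot h_i\qquad(1\le i\le N)
$$
define a real class $A$ which depends continuously on the ample class $H$ and equals $H_0$ when $H=H_0$. Take $H$ rational and close to $H_0$, and rescale $H$ and $A$. We obtain a very ample class $H$, a real class $A$ and a number $\beta>0$ such that $A-H$ and $(1+\eta)H-A$ are ample and
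$$
A\cdot H^{s-2}\cdot h_i=\beta\,i\,b_i\,H^s .
$$

Choose pairwise disjoint smooth rational curves $\ell_1,\dots,\ell_N$ in $X$ with $h_i\cdot\ell_j=\delta_{ij}$, namely general translates of lines in the factors. In a smooth projective variety of dimension at least $3$, a disjoint union of smooth curves lies on a smooth hypersurface section of every sufficiently large degree \cite{ka}. So, given $e$, we can fix a chain $S=Y_2\subset\dots\subset Y_s$ as in \eqref{eq:chain}, with all $e_j\ge e$, such that $S$ contains all the $\ell_i$.

Put $t=\mu_1/(\beta\,H^2\cdot S)$, so that $\sigma=\mu_1/\beta$ and $tA\cdot S\cdot h_i=ib_i\mu_1$. Let $A'$ be the integral class obtained by rounding down the coefficients of $tA$. The numbers $y_i:=i\mu_i-A'\cdot S\cdot h_i$ are integers, and $y_i/t\ra0$ along the sequence. The class
$$
D:=A'|_S+\sum y_i\ell_i
$$
on $S$ satisfies $h_i\cdot D=i\mu_i$, and $D/t\ra A|_S$. So $D-tH$ and $(1+\eta)tH-D$ are eventually ample. Since $t\ra\infty$, the class $D$ is eventually very ample and $t\ge e$. Let $C$ be a smooth member of $|D|$. Its genus grows like $t^2$, so eventually $\mu_1\le g-1$.
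\end{proof}

We now fix the remaining constants. Put $K:=4N\beta$. Only finitely many effective classes $L$ on $X$ have $\|L\|\le2K$, so we can define
$$
k_0:=1+N\max\{h^0(L)\mid\|L\|\le2K\}.
$$
Choose $e>\max_i\|h_i\|$ so large that Proposition \ref{prop:extend} holds for $K$ and $k_0$. Note that $k_0$ and $e$ do not vary along the sequence. Let $C$ be given by Lemma \ref{lem:curves}. The bundles $Q_i|_C$ and $R_i|_C$ have slope $\mu_i$.

\begin{lem}\label{lem:bounded}
If $E$ is a bundle of rank at most $N$ on $C$ with all slopes at most $4\mu_1$, then $h^0(E)<k_0$.
\end{lem}

\begin{proof}
Otherwise choose $V\subset H^0(E)$ of dimension $k_0$. It generates a subsheaf of degree at most $4N\mu_1=K\sigma$. Proposition \ref{prop:extend} gives a generated system $(\cE,V)$ on $X$ with $\rk\cE\le N$ and $\|\det\cE\|\le2K$. This contradicts \eqref{eq:cramer}.
\end{proof}

\begin{lem}\label{lem:taut}
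Let $n\le N$, and let $E$ be a bundle of rank at most $n$ on $C$ with all slopes at most $(1+\eta)\mu_n$. Then $h^0(E)\le2\rk E$. If equality holds, then the sections of $E$ generate a subsheaf of full rank which is a direct sum of restrictions of tautological bundles.
\end{lem}

\begin{proof}
We may assume that $V:=H^0(E)\ne0$. By Lemma \ref{lem:bounded}, Proposition \ref{prop:extend} applies to the subsheaf generated by $V$ and gives a system $(\cE,V)$ on $X$. Let $0\ne U\subset V$, and write $u=\rk\cE_U\le n$ and $\det\cE_U=\sum x_ih_i$. Then all $x_i\ge0$, so $\det\cE_U$ is generated, and by \eqref{eq:compare},
$$
\sum x_i\,i\mu_i=\det\cE_U\cdot C\le(1+\eta)^2d_{E_U}\le(1+\eta)^3u\,\mu_n .
$$
For $i>n$, \eqref{eq:margin} says that $i\mu_i$ exceeds the right hand side, so $x_i=0$. For $i\le n$, it says that $\mu_i>(1+\eta)^3\frac n{n+1}\mu_n$. Hence
$$
w(\cE_U)=\sum i\,x_i<\frac{n+1}n\,u\le u+1 .
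$$
Since $w(\cE_U)$ is an integer, $w(\cE_U)\le u$. The lemma now follows from Theorem \ref{thm:rigid}.
\end{proof}

\begin{lem}\label{lem:Q}
For $n\le N$, the bundle $Q_n|_C$ contributes to $\Cl_n(C)$, with $h^0(Q_n|_C)=2n$ and $\gamma(Q_n|_C)=c_n$.
\end{lem}

\begin{proof}
Each subspace of $W_n$ of dimension $n$ defines a non-zero section of $h_n$, and this section does not vanish identically on $C$, by Lemma \ref{lem:functions}(i). So any $n$ independent elements of $W_n$ are generically independent on $C$. In particular $W_n\subset H^0(Q_n|_C)$, and a subbundle of rank $u<n$ contains at most $u$ independent sections from $W_n$.

If $Q_n|_C$ is not semistable, it has a semistable quotient $G$ of rank $r<n$ and slope less than $\mu_n$. Then $h^0(G)\ge2n-(n-r)>2r$, contradicting Lemma \ref{lem:taut}. So $Q_n|_C$ is semistable of slope $\mu_n\le g-1$. By the same lemma, $h^0(Q_n|_C)=2n$.
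\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\le N$ and let $E$ contribute to $\Cl_n(C)$. By Lemma \ref{lem:Q}, we need only show that $\gamma(E)\ge c_n$.

Suppose first that $\mu(E)\le(1+\eta)\mu_n$. By Lemma \ref{lem:taut}, $h^0(E)=2n$ and $E$ contains a direct sum of restricted tautological bundles whose ranks $i_1,\dots,i_l$ add up to $n$. Using semistability and then (a), we get
$$
\gamma(E)=\mu(E)-2\ge\max\{c_{i_1},\dots,c_{i_l}\}\ge c_n .
$$

Suppose next that $(1+\eta)\mu_n<\mu(E)<4\mu_1$. By Lemma \ref{lem:bounded}, $\gamma(E)>(1+\eta)\mu_n-2k_0$. This exceeds $c_n$ when $c_1$ is large.

Finally suppose that $\mu(E)\ge4\mu_1$. Choose $j\ge1$ such that $3\mu_1\le\mu(E)-j\mu_1<4\mu_1$, and put $B=(Q_1|_C)^{j}$. This line bundle is generated by two sections, so there is an exact sequence
$$
0\ra E\otimes B^*\ra E\oplus E\ra E\otimes B\ra0 .
$$
We have $0\le\mu(E\otimes B)\le2\mu(E)\le2g-2$, so $\gamma(E\otimes B)\ge0$ by Lemma \ref{lem:known}(iv). By \eqref{eq:super} and Lemma \ref{lem:bounded},
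$$
2\gamma(E)\ge\gamma(E\otimes B^*)>3\mu_1-2k_0 .
$$
When $c_1$ is large, this gives $\gamma(E)>c_1\ge c_n$.
\end{proof}

\begin{rem}\label{rem:compute}
The proof shows that, on these curves, every bundle computing $\Cl_n(C)$ with $n\le N$ has exactly $2n$ sections. If $c_n<c_m$ for all $m<n$, such a bundle is isomorphic to $Q_n|_C$ or $R_n|_C$.
\end{rem}

\begin{theorem}\label{thm:box}
As $C$ runs through the curves with $\Cl(C)\ge2$, the closure of the set of points
$$
\left(\frac{\kappa_2(C)}{\kappa_1(C)},\ \frac{\kappa_3(C)}{\kappa_2(C)},\ \dots,\ \frac{\kappa_N(C)}{\kappa_{N-1}(C)}\right)
$$
is $[\frac12,1]\times[\frac23,1]\times\dots\times[\frac{N-1}N,1]$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:lower}, all these points lie in the stated product. Conversely, let $\theta_2,\dots,\theta_N$ be rational numbers with $\frac{n-1}n<\theta_n\le1$. Put $c_1=c$ and $c_n=c\,\theta_2\cdots\theta_n$, where $c$ is a large and sufficiently divisible integer. The sequence $c_n$ is non-increasing and the sequence $nc_n$ is strictly increasing. So (a) holds, and (b) holds for some $\epsilon>0$ independent of $c$. Theorem \ref{thm:main} gives a curve with $\kappa_n(C)=\Cl_n(C)=c_n$ for all $n\le N$.
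\end{proof}

\begin{theorem}\label{thm:semigroup}
Let $\Sigma$ be a set of integers $\ge2$ which is closed under addition and contains all sufficiently large integers. Then there is a curve $C$ such that, for every $n\ge1$,
$$
\Cl_n(C)<\Cl(C)\quad\Longleftrightarrow\quad n\in\Sigma.
$$
\end{theorem}

\begin{proof}
Choose $N$ so that $\Sigma$ contains every $n>N$ and is generated by its elements $\le N$. Let $c$ be a large integer. For $n\le N$, put $c_n=c-1$ if $n\in\Sigma$ and $c_n=c$ otherwise. Then (a) holds because $\Sigma$ is closed under addition, and (b) holds with $\epsilon=\frac1{2N}$. The curve constructed above has the required property for $n\le N$. For $n>N$, take a direct sum of rank $n$ of bundles $Q_i|_C$ with $i\in\Sigma$. By Lemma \ref{lem:Q} it is semistable of slope $c+1$ and has $2n$ sections. So $\Cl_n(C)\le c-1$.
\end{proof}

\begin{cor}\label{cor:div}
The inequality $\Cl_m(C)\le\Cl_n(C)$ holds for every curve $C$ if and only if $n$ divides $m$.
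\end{cor}

\begin{proof}
One implication is Lemma \ref{lem:known}(i). If $n$ does not divide $m$, apply Theorem \ref{thm:semigroup} to the set consisting of the positive multiples of $n$ and the integers greater than $m$.
\end{proof}

\section{Further comments and open problems}\label{further}

The first two questions concern the hypotheses of Theorem \ref{thm:main}.

\begin{ques}
Is $\Cl_{m+n}(C)-\max\{\Cl_m(C),\Cl_n(C)\}$ bounded above by an absolute constant?
\end{ques}

\noindent{\bf Comment.} Suppose that $\Cl_m(C)$ and $\Cl_n(C)$ are integers and are computed by bundles with twice as many sections as their rank. Twist the bundle of smaller slope by an effective divisor so that the slopes agree, and take the direct sum. This shows that the difference is at most $0$, so condition (a) is necessary in this case. The difficulty comes from bundles with many sections, such as those of \cite{fl}.

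\begin{ques}
For $N\ge4$, what is the closure of the set of points $(\Cl_1(C):\dots:\Cl_N(C))$ in real projective space?
\end{ques}

\noindent{\bf Comment.} Theorems \ref{thm:lower} and \ref{thm:main} determine the closure of the subset formed by the non-increasing sequences. The part of (b) with $m<n$ limits how far an index may rise, and we do not claim that it is necessary.

\medskip
Our construction gives no useful control of the genus, which is very large compared with the Clifford index.

\begin{ques}
Which of the sequences of Theorem \ref{thm:main} occur on curves with $\Cl(C)=\left[\frac{g-1}2\right]$? Which occur on Petri curves?
\end{ques}

\noindent{\bf Comment.} For $N=2$, the least possible value of $\Cl_2(C)$ is already attained on curves of maximal Clifford index \cite{fo,cl1}.

\end{document}
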